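# A short proof of Palle's Strichartz estimates for mixed homogeneous surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of both main theorems of Palle on mixed norm Fourier restriction to mixed homogeneous surfaces in $\mathbb R^3$, with and without the Hessian weight, in their full ranges. Dyadic strips around the zero set of the Hessian determinant are summed by a pointwise inequality. The endpoint in the non-adapted case follows from a single mollification. The normal form tables, analytic families of operators and spectral decomposition of the original proof are not needed.

## 1. Introduction

### The theorems

Fix $\alpha_1,\alpha_2>0$. Write $|\alpha|=\alpha_1+\alpha_2$ and $\lambda^\alpha x=(\lambda^{\alpha_1}x_1,\lambda^{\alpha_2}x_2)$. Let $\phi\in C^\infty(\mathbb R^2\setminus\{0\})$ be real and *homogeneous of degree $\rho$*, meaning that $\phi(\lambda^\alpha x)=\lambda^\rho\phi(x)$ for $\lambda>0$. Then $H=\det\nabla^2\phi$ is homogeneous of degree $2(\rho-|\alpha|)$.

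For a weight $w\ge0$, let $S_{q,r}(w)\in[0,\infty]$ be the least constant in
$$
\int|\hat f(x,\phi(x))|^2\,w(x)\,dx\le S_{q,r}(w)\,\|f\|^2_{L^{q'}_tL^{r'}_y},\qquad f\in\mathcal S(\mathbb R^2_y\times\mathbb R_t).\tag{1}
$$
We write $S_\sigma$ for $S_{q,r}$ when $(1/q,1/r)=(\sigma,\frac12-\sigma)$.

For $v\neq0$ put $\phi_v(p)=\phi(v+p)-\phi(v)-p\cdot\nabla\phi(v)$. In given local coordinates at $0$, the *Taylor support* of $\phi_v$ is the set of exponents $(i,j)$ occurring in its Taylor series. The *Newton polygon* is the convex hull of the corresponding quadrants $(i,j)+[0,\infty)^2$. The *Newton distance* is the least $d$ such that $(d,d)$ lies in the polygon.

The *height* $h(v)$ is the supremum of $d$ over all smooth coordinate systems, and $h_{\rm lin}(v)$ is the supremum over linear ones. Condition (LA) holds at $v$ if $d=h(v)$ in some linear coordinate system. Let $h(\phi)$ and $h_{\rm lin}(\phi)$ be the suprema of these heights over $|v|=1$. A function is *flat* at a point if its Taylor series there is zero.

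**Theorem 1** ([P2, Theorem 1.1]). *Suppose that $H$ is not flat at any $x\neq0$. Then $S_\sigma(|H|^\sigma)<\infty$ for $0\le\sigma\le\frac13$. If (LA) holds at every $v\ne0$, the same is true for $0\le\sigma<\frac12$. If $\alpha_1=\alpha_2$, then (LA) holds at every $v\neq0$.*

**Theorem 2** ([P2, Theorem 1.2]). *Suppose that no $\phi_v$ is flat at $0$. Let $2<q,r<\infty$ and*
$$
\frac1r+\frac{h_{\rm lin}(\phi)}q\le\frac12,\qquad \frac1q\le\frac1{2h(\phi)},\qquad \vartheta=\frac{|\alpha|}r+\frac\rho q-\frac{|\alpha|}2 .
$$
*Then $S_{q,r}\big((|x_1|^{1/\alpha_1}+|x_2|^{1/\alpha_2})^{2\vartheta}\big)<\infty$.*

In Palle's notation, $(q,r)=(p_3',p_1')$. His hypothesis (H1) for Theorem 2 implies that no $\phi_v$ is flat, and so does the hypothesis of Theorem 1. We assume this non-flatness throughout.

### Previous work

Carbery, Kenig and Ziesler [CKZ] proved Theorem 1 for $\sigma=\frac14$ and polynomials with $\alpha_1=\alpha_2$. Ikromov and Müller [IM] settled the local unweighted problem with $q=r$ for a class including all analytic surfaces, and Palle [P1] partly extended their work to mixed norms. Theorems 1 and 2 are due to Palle [P2], whose proof is the only one I know of.

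Later results obtained by decoupling do not contain these theorems. Li [Li] treats all compact smooth surfaces for $q=r=4$, but with the weight $|H|^{1/4+\varepsilon}$. Li, Wang and Wang [LWW] treat flat perturbations of $(x_2-x_1^m)^n$ for $q=r$, away from the endpoint.

### What is new

The contribution is the proof. I keep Palle's outer scheme: localize by scaling, cut into dyadic strips along an orbit of the dilations, and use $TT^*$. Its three laborious parts are replaced.

1. **Classification.** In [P2, §3], six normal forms are derived through case tables. Here Euler's identity gives three degenerate types in one paragraph (Lemma 6).

2. **Summation.** In [P2, §§4.4–4.5], curved strips are summed by analytic interpolation and a delicate count of the strips that contribute at each frequency. Here we observe that the single-strip estimates hold for an open interval of $\sigma$, and that this alone implies the summed estimate (Lemma 3).

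3. **The endpoint $\sigma=\frac13$.** In [P2, §5.3], this uses a three-parameter spectral decomposition, the complex interpolation method of [IM], and estimates from [P1]. Here it follows from a fixed-time bound (Proposition 9). We split the kernel at the same scale as Palle, but treat the difficult part by one integration by parts and the planar restriction theorem.

The idea of gaining summability by perturbing exponents is familiar from Bourgain [Bo] and Keel–Tao [KT]. The pointwise inequality in Lemma 3 is a case of Oru's lemma; see [BM]. The determinant identity in (4) and the differential relation used in Lemma 5 appear, for one normal form, in [P2, §4.5]. The use of Littlewood–Paley theory in the time variable follows [IM, P2]. No result of [IM, P1, P2] is assumed.

### Classical tools

Besides the Riesz–Thorin and Hardy–Littlewood–Sobolev theorems, we use the following facts. For a function on an interval, put $\|\beta\|_*=\sup|\beta|+\int|\beta'|$.

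* **Van der Corput's lemma** [St, Ch. VIII]. If $\Psi$ is real, $k\ge2$ and $|\Psi^{(k)}|\ge\mu>0$ on an interval $J$, then $|\int_Je^{i\Psi}\beta|\le C_k\mu^{-1/k}\|\beta\|_*$.

* **Stationary phase** [Hö, §7.7]. Let $a$ be a fixed smooth function supported in the interior of a compact interval $I$. Suppose that $\Phi$ is real, $|\Phi''|\gtrsim1$ on $I$, the derivatives of each order $\ge2$ are $O(1)$, and $\Phi'(s_0)=0$ with $\operatorname{dist}(s_0,\partial I)\gtrsim1$. Then, uniformly for $|\lambda|\ge1$,
$$\int e^{i\lambda\Phi}a=\sqrt{2\pi}\,e^{\pm i\pi/4}\,|\lambda\Phi''(s_0)|^{-1/2}e^{i\lambda\Phi(s_0)}a(s_0)+O(|\lambda|^{-1}),$$
where $\pm$ is the sign of $\lambda\Phi''$. Also, a smooth compactly supported measure on a surface in $\mathbb R^3$ with nonzero Gaussian curvature has Fourier transform $O(|\xi|^{-1})$.

* **Planar restriction** [St, Ch. IX]. If $g$ is smooth and $g''\ne0$ on a compact interval $I$, then $\int_I|\hat f(s,g(s))|^2ds\lesssim\|f\|^2_{L^{6/5}(\mathbb R^2)}$.

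* **Littlewood–Paley inequality** [BCP, Liz]. Let $\Lambda>1$ and $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$. Let $P_j$ have multiplier $\chi(\Lambda^{-j}\xi)$, where $\xi$ is one of the three frequency coordinates. Then $f\mapsto(\sum_j|P_jf|^2)^{1/2}$ is bounded on $L^{q'}_tL^{r'}_y$ for $1<q,r<\infty$.

## 2. General lemmas

The constant $S_{q,r}(w)$ is monotone, positively homogeneous and subadditive in $w$, and it commutes with increasing limits. It does not change when an affine function is subtracted from $\phi$, as one sees by shearing and modulating $f$. By Minkowski and Plancherel,
$$S_0(w)=S_{\infty,2}(w)\lesssim\|w\|_\infty.\tag{2}$$
This settles the case $\sigma=0$. From now on $2<q,r<\infty$, except when (2) is used.

For bounded $w$ with compact support in $\mathbb R^2\setminus\{0\}$, put
$$
E_wG(y,t)=\int e^{i(y\cdot x+t\phi(x))}G\,w^{1/2}\,dx,\qquad K_w(y,t)=\int e^{i(y\cdot x+t\phi(x))}\,w\,dx .
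$$
By duality, $S_{q,r}(w)^{1/2}$ is the norm of $E_w:L^2\to L^q_tL^r_y$. Hölder's inequality therefore shows that $S_{q,r}(w)$ is log-convex in $(1/q,1/r)$. Since $E_wG$ has Fourier support in a fixed compact set, Young's inequality shows that finiteness of $S_{q,r}(w)$ persists when $q$ or $r$ increases.

The weights in Lemmas 1–3 are of this kind. We write $m(D)$ for the Fourier multiplier operator on $\mathbb R^2$ with symbol $m$. The first lemma is the usual $TT^*$ argument [GV, KT].

**Lemma 1.** *(a) If $\|(we^{it\phi})(D)\|_{L^{r'}\to L^r}\le A|t|^{-2/q}$, then $S_{q,r}(w)\lesssim A$.*

*(b) If $0\le w\le1$, $|K_w|\le A|t|^{-\kappa}$ and $\frac1q=\kappa(\frac12-\frac1r)$, then $S_{q,r}(w)\lesssim A^{1-2/r}$.*

*Proof.* The left side of (1) is a constant times
$$\iint\big\langle (we^{i(t-t')\phi})(D)f(\cdot,t'),f(\cdot,t)\big\rangle\,dt\,dt'.$$
So (a) follows from Hardy–Littlewood–Sobolev. For (b), interpolate the $L^1\to L^\infty$ bound with the trivial $L^2$ bound and apply (a). ∎

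**Lemma 2.** *Let $\xi(x)$ be one of $x_1$, $x_2$, $\phi(x)$, and let $\Lambda>1$. If $|\xi|\sim\Lambda^j$ on the support of $w_j$, then $S_{q,r}(\sum_j w_j)\lesssim\sup_jS_{q,r}(w_j)$.*

*Proof.* Choose $\chi$ so that $\widehat{P_jf}=\hat f$ on the graph of $\phi$ over $\operatorname{supp}w_j$. Apply (1) to $P_jf$ and $w_j$, and sum in $j$. Since $q',r'\le2$, Minkowski and Littlewood–Paley give $\sum_j\|P_jf\|^2\lesssim\|f\|^2$ in $L^{q'}_tL^{r'}_y$. ∎

The next lemma needs no information about the shape of the supports.

**Lemma 3.** *Let $N>0$. Suppose that $S_\sigma(w_j)\le C_\sigma2^{jN\sigma}$ for all $j$ and all $\sigma\in(0,\frac12)$. Then $S_\sigma(\sum_j2^{-jN\sigma}w_j)<\infty$ for all $\sigma\in(0,\frac12)$.*

*Proof.* It suffices to bound finite sums $W=\sum_j2^{-jN\sigma}w_j$ uniformly. Given $G\in L^2$, put $G_j=G\,(2^{-jN\sigma}w_j/W)^{1/2}$, with $G_j=0$ where $W=0$. Then
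$$
\sum_j\|G_j\|_2^2\le\|G\|_2^2,\qquad E_WG=\sum_jF_j,\qquad F_j=2^{-jN\sigma/2}E_{w_j}G_j .
$$
Let $X_\sigma$ be the space $L^q_tL^r_y$ corresponding to $\sigma$. Choose $\varepsilon>0$ with $\sigma\pm\varepsilon\in(0,\frac12)$, and put $\Lambda=2^{N\varepsilon/2}>1$. By hypothesis, $\|F_j\|_{X_{\sigma\pm\varepsilon}}\lesssim\Lambda^{\pm j}\|G_j\|_2$. All Lebesgue exponents here are at least $2$, so Minkowski's inequality gives
$$
\|V_\pm\|_{X_{\sigma\pm\varepsilon}}\lesssim\|G\|_2,\qquad\text{where } V_\pm=\Big(\sum_j\Lambda^{\mp2j}|F_j|^2\Big)^{1/2}.
$$
Summing two geometric series, we have at every point
$$
\sum_j|F_j|\le\sum_j\min(\Lambda^jV_+,\Lambda^{-j}V_-)\lesssim(V_+V_-)^{1/2}.
$$
Hölder's inequality now gives $\|E_WG\|_{X_\sigma}\lesssim\|G\|_2$. ∎

The weights in both theorems are homogeneous of degree $2|\alpha|/r+2\rho/q-|\alpha|$. Thus the following lemma reduces both to local statements.

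**Lemma 4.** *Let $W\ge0$ be continuous on $\mathbb R^2\setminus\{0\}$ and homogeneous of this degree. If every unit vector has a neighbourhood $U$ with $S_{q,r}(W1_U)<\infty$, then $S_{q,r}(W)<\infty$.*

*Proof.* Shrink each $U$ so that $|x_i|\sim1$ on $U$ for some $i$. Finitely many such $U$ cover the unit circle. They then cover $\{\lambda^\alpha v:|v|=1,\ 1\le\lambda\le\Lambda\}$ for some $\Lambda>1$, so their dilates $U_j=(\Lambda^j)^\alpha U$, $j\in\mathbb Z$, cover $\mathbb R^2\setminus\{0\}$.

Replacing $\hat f(x,\tau)$ by $\hat f(\lambda^\alpha x,\lambda^\rho\tau)$ multiplies the norm of $f$ by $\lambda^{-|\alpha|/r-\rho/q}$. A change of variables therefore gives $S_{q,r}(W1_{U_j})=S_{q,r}(W1_U)$. Since $|x_i|\sim\Lambda^{j\alpha_i}$ on $U_j$, Lemma 2 applies. ∎

## 3. An oscillatory integral

**Lemma 5.** *Fix a smooth function $a$ supported in the interior of a compact interval $I$. Let $J$ be an interval of length $O(1)$. Let $\Phi(s,u)$ be real and smooth on $I\times J$, with derivatives of each order $\ge2$ of size $O(1)$. Suppose that*
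$$
|\Phi_{ss}|\gtrsim1,\qquad|\det\nabla^2\Phi-b\,\Phi_u|\gtrsim\varepsilon ,
$$
*where $b=O(1)$ is a smooth real function and $0<\varepsilon\lesssim1$. Then*
$$
\Big|\int_J\int_Ie^{i\lambda\Phi}a(s)\beta(u)\,ds\,du\Big|\lesssim|\lambda|^{-1}\varepsilon^{-1/2}\|\beta\|_* .
$$

*Proof.* We may assume $|\lambda|\ge1$ and $\|\beta\|_*\le1$. Let $c>0$ be a small constant. After cutting $J$ into $O(1)$ pieces, we may assume that each $\Phi_s(s,\cdot)$ varies by at most $c$ on $J$. If $|\Phi_s|\ge c$ on $\operatorname{supp}a\times J$, integrate by parts in $s$.

Otherwise $|\Phi_s(s_0,\cdot)|\le2c$ on $J$ for some $s_0\in\operatorname{supp}a$. Then $\Phi_s(\cdot,u)$ has a unique zero $s(u)=s_0+O(c)$. It stays away from $\partial I$, and $s'=-\Phi_{su}/\Phi_{ss}=O(1)$. Put $\Psi(u)=\Phi(s(u),u)$. By stationary phase, the integral equals
$$
|\lambda|^{-1/2}\int_Je^{i\lambda\Psi}\tilde\beta\,du+O(|\lambda|^{-1}),\qquad\|\tilde\beta\|_*\lesssim1.\tag{3}
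$$

Along the curve $(s(u),u)$ we have $\Psi'=\Phi_u$ and $\Psi''=\det\nabla^2\Phi/\Phi_{ss}$. Let $B(u)=O(1)$ be a primitive of $b/\Phi_{ss}$ along this curve, and change variables by $d\omega=e^B\,du$. Then
$$
\Big|\frac{d^2\Psi}{d\omega^2}\Big|=e^{-2B}\,|\Psi''-B'\Psi'|\gtrsim\varepsilon .
$$
The new amplitude $\tilde\beta e^{-B}$ has $\|\cdot\|_*$ norm $O(1)$, because this norm is invariant under reparametrization. By van der Corput's lemma, the integral over $J$ in (3) is $O(|\lambda\varepsilon|^{-1/2})$. ∎

## 4. Local structure

Fix $v\ne0$. After swapping and reflecting coordinates, we may assume $v_1>0$. The orbit of $v$ under the dilations is the graph of
$$g(s)=v_2(s/v_1)^\gamma,\qquad\gamma=\alpha_2/\alpha_1.$$
Either $g''\equiv0$ or $g''$ never vanishes. We use the area-preserving coordinates
$$s=x_1,\qquad u=x_2-g(x_1),$$
and the tangent vector $T=(1,g'(s))$. For any smooth $F$, the chain rule gives
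$$
F_u=\partial_2F,\qquad F_{ss}=\langle\nabla_x^2F\,T,T\rangle+g''F_u,\qquad\det\nabla^2_{s,u}F=\det\nabla_x^2F+g''F_{uu}F_u.\tag{4}
$$

If $F$ is homogeneous of degree $\nu$, then $F=s^{\nu/\alpha_1}F(1,v_2v_1^{-\gamma}+us^{-\gamma})$. Taylor's theorem in one variable gives the following dichotomy:
$$
F\text{ is flat at }v,\quad\text{or}\quad F=u^nR\ \text{ near }v,\text{ with }R\text{ smooth and nonvanishing}.\tag{5}
$$
Let $N$ be this exponent for $F=H$, with $N=\infty$ if $H$ is flat at $v$.

**Lemma 6.** *The point $v$ is of one of the following types.*

* **(O)** $H(v)\ne0$.
* **(A)** $H(v)=0$ *and* $\langle\nabla^2\phi\,T,T\rangle\ne0$ *at* $v$.
* **(B)** $H(v)=0$, $g''\equiv0$, *and* $\phi_v(x-v)=u^kR$ *near $v$, with $k\ge2$ and $R$ smooth and nonvanishing.*
* **(C)** *As in* (B), *but $g''$ never vanishes.*

*Proof.* Suppose that $v$ is of neither type O nor type A. A singular symmetric $2\times2$ matrix is semidefinite, so $\nabla^2\phi(v)T=0$. At $v$, the vector $T$ is parallel to $(\alpha_1v_1,\alpha_2v_2)$. Euler's identity for $\partial_i\phi$ therefore gives
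$$(\rho-\alpha_i)\,\partial_i\phi(v)=0,\qquad i=1,2.$$
Hence $\ell(x)=x\cdot\nabla\phi(v)$ is homogeneous of degree $\rho$. Euler's identity for $\phi-\ell$ gives $\rho\cdot(\phi-\ell)(v)=0$, so the constant $(\phi-\ell)(v)$ is also homogeneous of degree $\rho$. Thus $\phi_v(x-v)=(\phi-\ell)(x)-(\phi-\ell)(v)$ is homogeneous. It is not flat at $v$, and it vanishes there to order at least two. Apply (5). ∎

The local analysis uses no further homogeneity. **From now on we subtract the tangent plane at $v$**, so that $\phi(v)=0$ and $\nabla\phi(v)=0$.

**Lemma 7.** *In type C we have $N=2k-3$, $h(v)\ge k$ and $h_{\rm lin}(v)=2k/3$. In particular, (LA) fails at $v$.*

*Proof.* By (4), $H=-k^2(k-1)g''R^2u^{2k-3}+O(u^{2k-2})$. In the coordinates $(s-v_1,u)$, the Taylor support lies in $\{j\ge k\}$, so $h(v)\ge k$.

In the linear coordinates $p_1=x_1-v_1$, $p_2=x_2-v_2-g'(v_1)p_1$, we have $u=p_2+O(p_1^2)$. The Taylor support then lies in $\{i+2j\ge2k\}$, so $d\ge2k/3$.

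In any linear coordinates, $u$ vanishes to order one on one axis and to order at most two on the other. The Newton polygon therefore contains $(0,k)$ and $(2k,0)$, or their mirror images. Hence $d\le2k/3$. ∎

## 5. Estimates on strips

We work in the region $s\in I=[v_1-\eta,v_1+\eta]$, $|u|\le\eta$, where $\eta$ is small and fixed. Choose smooth functions $a$ and $\beta$ with values in $[0,1]$ such that:

* $a$ is supported in the interior of $I$ and equals $1$ near $v_1$;
* $\beta$ is supported in $[\frac12,2]$, and $\sum_{j\in\mathbb Z}\beta(2^ju)=1$ for $u>0$.

For $j\ge j_0$, where $j_0$ is large, put
$$\delta=2^{-j},\qquad w_j=a(s)\beta(u/\delta).$$
Near $v$ on the side $u>0$, we have $\sum_jw_j=1$ and, if $N<\infty$,
$$|H|^\sigma\lesssim\sum_j2^{-jN\sigma}w_j.\tag{6}$$
The reflection $x_2\mapsto-x_2$ exchanges the two sides of the orbit, so it suffices to treat these strips. All constants below are independent of $j$.

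In types B and C, the substitution $u=\delta z$ gives
$$
K_{w_j}(y,t)=\delta\iint e^{i(y_1s+y_2g(s)+\delta y_2z+\tau\psi(s,z))}a(s)\beta(z)\,ds\,dz,\tag{7}
$$
where $\tau=\delta^kt$ and $\psi(s,z)=z^kR(s,\delta z)$. On $I\times[\frac14,4]$, the derivatives of $\psi$ of each order are $O(1)$, and $|\psi_z|\sim|\psi_{zz}|\sim1$.

**Proposition 8.** *In types A and B with $N<\infty$, we have $|K_{w_j}|\lesssim\delta^{-N/2}|t|^{-1}$.*

*Proof. Type A.* For later use, consider any weight $w=a(s)\beta_1(u)1_J(u)$, where $J\subset[-\eta,\eta]$ is an interval and $\|\beta_1\|_*\lesssim1$. We show that
$$
|K_w|\lesssim|t|^{-1}\big(\inf_J|u|\big)^{-N/2}\qquad\text{and}\qquad|K_w|\lesssim|t|^{-1}+|J|\,|t|^{-1/2}.\tag{8}
$$
The second bound also holds when $N=\infty$.

The phase is $t\Phi$, where $\Phi=y\cdot x/t+\phi(x)$ is regarded as a function of $(s,u)$. Thus $\Phi_u=y_2/t+\partial_2\phi$. Fix a small $c>0$, and take $\eta$ so small that $|\partial_2\phi|\le c$ in our region.

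If $|y_2/t|\ge2c$, then $|\Phi_u|\ge c$ and $\Phi_{uu}=O(1)$. One integration by parts in $u$ gives $|K_w|\lesssim|t|^{-1}$.

Otherwise $|\Phi_u|\le3c$, and the derivatives of $\Phi$ of each order $\ge2$ are $O(1)$. By (4) and the definition of type A,
$$|\Phi_{ss}|\gtrsim1,\qquad\det\nabla^2_{s,u}\Phi-(g''\partial_2^2\phi)\,\Phi_u=H.$$
Since $|H|\sim|u|^N$, Lemma 5 gives the first bound in (8). Van der Corput's lemma in $s$ gives the second.

*Type B.* Since $g$ is affine, the phase in (7) is $\tau(\psi+\text{affine})$. Moreover,
$$|\det\nabla^2\psi|=\delta^{2-2k}|H|\sim\delta^{N+2-2k},$$
and this quantity is $O(1)$ because $\psi$ has bounded derivatives. Apply Lemma 5 with $b=0$ and with $z$ as the first variable. It gives
$$|K_{w_j}|\lesssim\delta\,|\delta^kt|^{-1}\,\delta^{-(N+2-2k)/2}=\delta^{-N/2}|t|^{-1}.\qquad∎$$

**Proposition 9.** *In type C, the multiplier $m=w_je^{it\phi}$ satisfies*
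$$\|m(D)\|_{L^{6/5}\to L^6}\lesssim\delta\,(1+|\tau|)^{-2/3},\qquad\tau=\delta^kt.\tag{9}$$
*Consequently,*
$$S_{q,6}(w_j)\lesssim\delta^{1-2k/q}\qquad\text{for }3\le q<\infty.\tag{10}$$

*Proof.* Apply Cauchy–Schwarz and planar restriction on each curve $u=\text{const}$. These curves are translates of one another, so the constant is uniform. Integrating in $u$, we find that every multiplier $M$ supported in $\{s\in I,\ |u|\le3\delta\}$ satisfies
$$\|M(D)\|_{L^{6/5}\to L^6}\lesssim\delta\|M\|_\infty.\tag{11}$$
This proves (9) for $|\tau|\le1$. Assume now that $|\tau|>1$.

Fix an even $\chi\in C_c^\infty(-1,1)$ with integral $1$, and mollify $m$ across the strip:
$$
m_0(x)=\int m(x_1,x_2-\delta\zeta)\chi(\zeta)\,d\zeta=a(s)\int e^{i\tau\psi(s,z)}\beta(z)\,\chi(u/\delta-z)\,dz .
$$
Since $|\psi_z|\sim1$, one integration by parts gives $\|m_0\|_\infty\lesssim|\tau|^{-1}$. By (11), $m_0$ satisfies (9).

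The remainder $m-m_0$ is bounded, and its convolution kernel is a constant times
$$L(y)=K_{w_j}(y,t)\,(1-\hat\chi(\delta y_2)).$$
It suffices to prove
$$|L|\lesssim\delta^{3/2}|\tau|^{-1}.\tag{12}$$
Indeed, Riesz–Thorin then bounds the $L^{6/5}\to L^6$ norm of $(m-m_0)(D)$ by a constant times $(\delta^{3/2}|\tau|^{-1})^{2/3}=\delta|\tau|^{-2/3}$.

Note that $|1-\hat\chi(\delta y_2)|\lesssim\min(1,|\delta y_2|^{1/2})$. Fix $c>0$, independent of $j$, with $|\psi_z|\ge2c$.

*Case $|\delta y_2|\le c|\tau|$.* Put
$$P(s)=a(s)\int e^{i(\delta y_2z+\tau\psi(s,z))}\beta(z)\,dz.$$
The $z$-derivative of the phase has size $|\tau|$. Two integrations by parts give $P=O(|\tau|^{-2})$ and $P'=O(|\tau|^{-1})$. Van der Corput's lemma in $s$, with phase $y_1s+y_2g(s)$ and amplitude $P$, gives $|K_{w_j}|\lesssim\delta|y_2|^{-1/2}|\tau|^{-1}$. Multiplying by $|\delta y_2|^{1/2}$ yields (12).

*Case $|\delta y_2|>c|\tau|$.* Now $\varepsilon=\tau/y_2=O(\delta)$ is small. The phase in (7) is $y_2\Phi$, with $\Phi=g(s)+\varepsilon\psi+\text{linear}$. We have
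$$|\Phi_{ss}|\sim1,\qquad\det\nabla^2\Phi=\varepsilon g''\psi_{zz}+O(\varepsilon^2).$$
Lemma 5 with $b=0$ gives
$$|K_{w_j}|\lesssim\delta|y_2|^{-1}|\varepsilon|^{-1/2}=\delta|y_2\tau|^{-1/2}\lesssim\delta^{3/2}|\tau|^{-1}.$$

This proves (12), and hence (9). For $q\ge3$, the right side of (9) is at most $\delta|\delta^kt|^{-2/q}$, so Lemma 1(a) gives (10). ∎

## 6. Proof of Theorem 1

Let $\sigma>0$. By Lemma 4, it suffices to work near one point $v$. By hypothesis, $N<\infty$.

*Type O.* For a smooth cutoff $w$ supported close to $v$, stationary phase gives $|K_w|\lesssim|t|^{-1}$. Since $|H|^\sigma$ is bounded near $v$, Lemma 1(b) gives the estimate for every $\sigma<\frac12$.

*Types A and B.* Here $N\ge1$. Proposition 8 and Lemma 1(b) give $S_\sigma(w_j)\lesssim2^{jN\sigma}$ for every $\sigma\in(0,\frac12)$. Lemma 3 and (6) give the estimate in the same range.

*Type C.* Here $N=2k-3$, so (10) with $q=3$ says that $S_{1/3}(w_j)\lesssim2^{jN/3}$. By (2) and log-convexity,
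$$S_\sigma(2^{-jN\sigma}w_j)\lesssim1\qquad\text{for }0<\sigma\le\tfrac13.$$
Since $|\phi|\sim2^{-jk}$ on the support of $w_j$, Lemma 2 and (6) give the estimate for $\sigma\le\frac13$.

Thus the estimate always holds for $\sigma\le\frac13$, and it holds for $\sigma<\frac12$ if no point has type C. Condition (LA) excludes type C by Lemma 7. If $\alpha_1=\alpha_2$, then $g''\equiv0$, so again no point has type C. In that case (LA) holds everywhere by Lemma 10(b) below. ∎

## 7. Heights and the proof of Theorem 2

Let $w_*=a(s)\beta_0(u)$, where $\beta_0\in C_c^\infty(-\eta,\eta)$ takes values in $[0,1]$ and equals $1$ near $0$. Define
$$
\kappa=1\ \text{ in type O},\qquad\kappa=\frac12+\frac1{N+2}\ \text{ in type A},\qquad\kappa=\frac1k\ \text{ in type B}.
$$
In type A we allow $N=\infty$, in which case $\kappa=\frac12$.

**Lemma 10.** *In types O, A and B:*

*(a) $|K_{w_*}|\lesssim(1+|t|)^{-\kappa}$;*

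*(b) $h(v)=h_{\rm lin}(v)=1/\kappa$, and (LA) holds at $v$.*

*Proof.* (a) We may assume $|t|\ge1$. Type O is stationary phase. In type B we have $|\partial_u^k\phi|\gtrsim1$, and van der Corput's lemma in $u$ applies. In type A with $N<\infty$, split the integral at $|u|=\eta|t|^{-1/(N+2)}$. Use the first bound in (8) on the two outer intervals and the second on the inner one. If $N=\infty$, use the second bound alone.

(b) We first find linear coordinates with $d\ge1/\kappa$. In type O, the Taylor support lies in $\{i+j\ge2\}$. In type B, the coordinates $(s-v_1,u)$ are linear in $x-v$, and the support lies in $\{j\ge k\}$.

In type A, rotate coordinates so that $F=\phi_v$ satisfies $F_{11}(0)\ne0$ and $F_{12}(0)=F_{22}(0)=0$. Let $n$ be any integer with $1\le n\le N$. The function $\Delta=\det\nabla^2F$ vanishes to order at least $n$ at $0$. Differentiating
$$F_{22}=(\Delta+F_{12}^2)/F_{11}$$
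in $p_1$ gives $|\partial_2F_{12}|\lesssim|p|^{n-1}+|F_{12}|$. By Gronwall's inequality, $F_{12}(0,p_2)=O(|p_2|^n)$. The displayed identity then gives $F_{22}(0,p_2)=O(|p_2|^n)$.

On the Taylor support, therefore, $i=0$ forces $j\ge n+2$, and $i=1$ forces $j\ge n+1$. So the support lies in $\{\frac i2+\frac j{n+2}\ge1\}$. Taking $n=N$, or letting $n\to\infty$, gives $d\ge1/\kappa$.

It remains to show that $d\le1/\kappa$ in every smooth coordinate system $p$. For $0<\kappa'<\kappa$, part (a) gives
$$
\int e^{-\phi^2/\varepsilon^2}w_*\,dx=\frac{\varepsilon}{2\sqrt\pi}\int e^{-\varepsilon^2t^2/4}K_{w_*}(0,t)\,dt\lesssim\varepsilon^{\kappa'}.\tag{13}
$$
A supporting line of the Newton polygon at $(d,d)$ provides $\mu_1,\mu_2\ge0$ with $\mu_1+\mu_2=1/d$ and $\mu_1i+\mu_2j\ge1$ on the Taylor support. Take any $\mu_1'>\mu_1$ and $\mu_2'>\mu_2$. By Taylor's theorem, $|\phi|\lesssim\varepsilon$ on the box $|p_1|\le\varepsilon^{\mu_1'}$, $|p_2|\le\varepsilon^{\mu_2'}$. Hence the left side of (13) is $\gtrsim\varepsilon^{\mu_1'+\mu_2'}$ for small $\varepsilon$. It follows that $\mu_1'+\mu_2'\ge\kappa'$, and in the limit $1/d\ge\kappa$. ∎

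**Proof of Theorem 2.** The weight is bounded near each unit vector $v$. By Lemma 4, it suffices to find a neighbourhood $U$ of $v$ with $S_{q,r}(1_U)<\infty$.

In types O, A and B, the hypothesis and Lemma 10(b) give $\frac1q\le\kappa(\frac12-\frac1r)$. Lemmas 10(a) and 1(b) prove the estimate in the case of equality, and we may then increase $q$.

In type C, (10) gives $S_{2k,6}(w_j)\lesssim1$. By Lemma 2 with $\xi=\phi$, we have $S_{2k,6}(1_U)<\infty$ for a small neighbourhood $U$. By (2) and log-convexity, $S_{q,r}(1_U)<\infty$ whenever
$$q\ge2k,\qquad\frac1r=\frac12-\frac{2k}{3q},$$
and hence also for larger $r$. Lemma 7 gives $h(\phi)\ge k$ and $h_{\rm lin}(\phi)\ge2k/3$, so this covers all the exponents in the theorem. ∎

## References

[BCP] A. Benedek, A. P. Calderón, R. Panzone, *Convolution operators on Banach space valued functions*, Proc. Nat. Acad. Sci. USA 48 (1962), 356–365.

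[Bo] J. Bourgain, *Estimations de certaines fonctions maximales*, C. R. Acad. Sci. Paris Sér. I 301 (1985), 499–502.

[BM] H. Brezis, P. Mironescu, *Gagliardo–Nirenberg, composition and products in fractional Sobolev spaces*, J. Evol. Equ. 1 (2001), 387–404.

[CKZ] A. Carbery, C. E. Kenig, S. N. Ziesler, *Restriction for homogeneous polynomial surfaces in $\mathbb R^3$*, Trans. Amer. Math. Soc. 365 (2013), 2367–2407.

[GV] J. Ginibre, G. Velo, *Smoothing properties and retarded estimates for some dispersive evolution equations*, Comm. Math. Phys. 144 (1992), 163–188.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.

[IM] I. A. Ikromov, D. Müller, *Fourier Restriction for Hypersurfaces in Three Dimensions and Newton Polyhedra*, Ann. of Math. Studies 194, Princeton University Press, 2016.

[KT] M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998), 955–980.

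[Li] J. Li, *$L^2$ affine Fourier restriction theorems for smooth surfaces in $\mathbb R^3$*, arXiv:2210.15015.

[LWW] W. Li, H. Wang, H. Wang, *Stability of Fourier restriction for a class of finite type surfaces in $\mathbb R^3$*, arXiv:2610.31389.

[Liz] P. I. Lizorkin, *Multipliers of Fourier integrals and bounds of convolution in spaces with mixed norms. Applications*, Math. USSR Izv. 4 (1970), 225–255.

[P1] L. Palle, *Mixed norm Strichartz-type estimates for hypersurfaces in three dimensions*, arXiv:1905.09529.

[P2] L. Palle, *Strichartz estimates for mixed homogeneous surfaces in three dimensions*, Anal. PDE 16 (2023), 173–232; arXiv:2004.07751. Theorem and section numbers refer to the April 2020 arXiv version.

[St] E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.
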